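# Sharp dispersive estimates for the Klein–Gordon equation with a periodic potential on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna proved $t^{-1/3}$ decay for the one-dimensional Klein–Gordon equation with a smooth periodic potential, for initial velocities in $W^{1,1}$ and masses outside an exceptional set. We prove this decay for every positive mass and every periodic potential in $H^{-1}_{\rm loc}$, with data in $W^{2/3,1}$. If the potential has any positive Sobolev regularity, $W^{1/3,1}$ suffices. Both indices and the decay rate are optimal. More precisely, for every $r\ge-1$ we determine exactly, endpoints included, the loss of derivatives in the $L^1\to L^\infty$ estimate for potentials in $H^r$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $P\in H^{-1}(\mathbb T)$ be real, and define $H=-\partial_x^2+P$ by its quadratic form on $H^1(\mathbb R)$. This class contains all periodic $L^1_{\rm loc}$ potentials and all periodic measures, such as the Kronig–Penney potential. We always add a constant to $P$ so that $\inf\operatorname{spec}H=0$. For $\mu>0$ put $L=H+\mu$ and consider
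$$u_{tt}+Lu=0,\qquad u(0)=0,\quad u_t(0)=g.\tag{1.1}$$
For $\sigma\ge0$ we study the estimate
$$\|e^{it\sqrt L}L^{-\sigma/2}\|_{L^1\to L^\infty}\le C\langle t\rangle^{-1/3}\qquad(t\in\mathbb R).\tag{$D_\sigma$}$$
Let $(D'_\sigma)$ denote the weaker estimate with $\sin(t\sqrt L)$ in place of $e^{it\sqrt L}$.

### Previous results

To my knowledge, the best result for general periodic potentials is Cuccagna's [C1]. For smooth $P$, he finds a bounded discrete set $\mathbb D\subset(0,\infty)$ such that $(D'_{3/2})$ holds for $\mu\notin\mathbb D$. He deduces
$$\|u(t)\|_\infty\le C\langle t\rangle^{-1/3}\|g\|_{W^{1,1}},$$
and leaves open whether $\mathbb D$ is empty. Prill [P] studies perturbations of a one-gap potential. The Schrödinger equation with a smooth periodic potential is treated in [C2].

On the lattice, Damanik, Fillman and Young [DFY] proved $t^{-1/3}$ decay for all periodic Schrödinger operators. Black, Damanik, Fillman and Young [BDFY] made that result quantitative and applied it to limit-periodic operators. Lattice operators are bounded, so no loss of derivatives arises there.

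### New results

Put
$$\sigma_r=\tfrac43-\tfrac23r.$$

**Theorem 1.** For every $\mu>0$, the estimate $(D_\sigma)$ holds in each of the following cases.

- (a) $P\in H^{-1}(\mathbb T)$ and $\sigma\ge5/3$.
- (b) $P\in H^r(\mathbb T)$ with $r>-1/2$, and both $\sigma\ge4/3$ and $\sigma>\sigma_r$.

**Theorem 2.**

- (a) If $\sigma<4/3$, then $(D'_\sigma)$ fails for every $P$ and every $\mu>0$.
- (b) For each $r\in(-1/2,0]$ there is $P\in H^r(\mathbb T)$ such that $(D'_\sigma)$ fails for every $\mu>0$ and every $\sigma\le\sigma_r$.
- (c) If $P$ is nonconstant and $(D'_\sigma)$ holds, then its left side is not $o(t^{-1/3})$ as $t\to\infty$.

Together these give a complete classification.

| Regularity | $(D_\sigma)$ holds for all $P\in H^r$ exactly when |
|---|---|
| $r>0$ | $\sigma\ge4/3$ |
| $-1/2<r\le0$ | $\sigma>4/3-2r/3$ |
| $-1\le r\le-1/2$ | $\sigma\ge5/3$ |

For $0<\theta<1$, let $W^{\theta,1}=(L^1,W^{1,1})_{\theta,1}$ be the space with norm
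$$\|g\|_1+\iint|g(x)-g(y)|\,|x-y|^{-1-\theta}\,dx\,dy.$$

**Corollary 3.** For every $P\in H^{-1}(\mathbb T)$ and every $\mu>0$, the solution of (1.1) satisfies
$$\|u(t)\|_\infty\le C\langle t\rangle^{-1/3}\|g\|_{W^{\theta,1}}\tag{1.2}$$
with $\theta=2/3$. If $P\in H^r$ for some $r>0$, then (1.2) holds with $\theta=1/3$. For $\theta<1/3$ it fails for every $P$. For $\theta<2/3$ it fails for some $P$.

The exceptional masses are removed by a convexity property of the quasimomentum. This argument is the one used on the lattice in [DFY]; [C1] and [DFY] credit related continuum results to Korotyaev. The main difficulty here is the summation over infinitely many bands. The new tool for this is Proposition 6, a sublevel set estimate for the group velocity that treats many bands at once, with no loss in their number.

Implicit constants may depend on $P$, $\mu$ and the exponents. We use van der Corput's lemma with amplitudes of bounded variation [S, Ch. VIII], and the $L^2$ and weak $(1,1)$ bounds for the Hilbert transform.

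## 2. Floquet theory

### 2.1. Quoted facts

Write $P+\mu=Q'+W$ with real $Q,W\in L^2(\mathbb T)$, and set $u^{[1]}=u'-Qu$. For $Y=(u,u^{[1]}/z)^T$, the equation $Lu=z^2u$ becomes
$$Y'=\begin{pmatrix}Q&z\\-z+(W-Q^2)/z&-Q\end{pmatrix}Y.\tag{2.1}$$
Let $S(x,y;z)$ be the upper right entry of the transfer matrix from $y$ to $x$. Let $D(z)$ be half the trace of the transfer matrix over one period. Both are entire in $z$ and independent of the splitting of $P+\mu$.

We use the following standard facts; see [HM, K, DM] for distributional potentials.

**(F)** The spectrum of $\sqrt L$ is the union of the bands $B_n=[a_{n-1}^+,a_n^-]$, $n\ge1$, where
$$\sqrt\mu=a_0^+<a_1^-\le a_1^+<a_2^-\le\cdots,\qquad a_n^\pm=\pi n+o(1).$$
On $B_n$, the function $(-1)^{n-1}D$ decreases from $1$ to $-1$. The nonnegative zeros of $D'$ are simple. They are $\zeta_0=0$ and one point $\zeta_n$ in each gap $G_n=[a_n^-,a_n^+]$, interior to $G_n$ if $|G_n|>0$. There is a positive $\psi\in H^1(\mathbb T)$ with $H\psi=0$.

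We also use the characterization of the gap lengths $\gamma_n=(a_n^+)^2-(a_n^-)^2\asymp n|G_n|$, which do not depend on $\mu$. It is due to Marchenko–Ostrovskii, Korotyaev and Djakov–Mityagin [MO, K, DM]; see also [MM].

**(G)** For $r\ge-1$, one has $P\in H^r$ if and only if $\sum n^{2r}\gamma_n^2<\infty$. Every nonnegative sequence with $\sum n^{-2}\gamma_n^2<\infty$ is the gap sequence of some real $P\in H^{-1}(\mathbb T)$.

For $\xi\in I_n=(\pi(n-1),\pi n)$, define $\omega(\xi)\in B_n$ by $D(\omega(\xi))=\cos\xi$. Let $\phi_\xi$ satisfy $L\phi_\xi=\omega(\xi)^2\phi_\xi$ and $\phi_\xi(x+1)=e^{i\xi}\phi_\xi(x)$, with $\|\phi_\xi\|_{L^2(0,1)}=1$. The amplitude
$$A_\xi(x,y)=e^{-i\xi(x-y)}\phi_\xi(x)\overline{\phi_\xi(y)}$$
is periodic in $x$ and in $y$. The Bloch decomposition gives
$$f(\sqrt L)(x,y)=\frac1\pi\int_0^\infty f(\omega(\xi))\operatorname{Re}\big[e^{i\xi(x-y)}A_\xi(x,y)\big]\,d\xi.\tag{2.2}$$

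### 2.2. High energies and the quasimomentum

Set
$$\delta_n=n^{-1}+\Big(\sum_j\frac{|\widehat P(j)|^2}{n^2+j^2}\Big)^{1/2}.$$
Then $\delta_n\to0$, and $\delta_n\lesssim n^{-1}+n^{-1-r}$ if $P\in H^r$.

Let $W$ consist of the Fourier modes $|j|\le n$ of $P+\mu$, and take $Q$ of mean zero. Then $\|Q\|_2+\|W\|_2/n\lesssim\delta_n$. By Gronwall's inequality, for $|z|\asymp n$ and $|x-y|\le1$, the transfer matrix of (2.1) differs from the one with $Q=W=0$ by $O(\delta_ne^{|\operatorname{Im}z|})$. In particular, for large $n$ and $|z-\pi n|\le10$,
$$S(x,y;z)=\sin z(x-y)+O(\delta_n),\qquad D(z)=\cos z+O(\delta_n).\tag{2.3}$$
By Cauchy's estimates, these relations can be differentiated in $z$.

If $(M_{ij})$ is the transfer matrix over a period, then on $G_n$
$$0\le D^2-1=\tfrac14(M_{11}-M_{22})^2+M_{12}M_{21}=-\sin^2z+O(\delta_n|\sin z|+\delta_n^2).$$
Hence
$$a_n^\pm=\pi n+O(\delta_n).\tag{2.4}$$

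The quasimomentum [MO, K] is the holomorphic map $k:\mathbb C_+\to\mathbb C_+$ with $\cos k=D$ and $k(-\bar z)=-\overline{k(z)}$. It is continuous up to $\mathbb R$, and $k(\omega(\xi))=\xi$. Define
$$d\nu(s)=\pi^{-1}\operatorname{Im}k(s)\,ds=\pi^{-1}\operatorname{arcosh}\max(1,|D(s)|)\,ds.$$
This even measure is carried by the gaps $\pm G_n$ and the central gap $G_0=[-\sqrt\mu,\sqrt\mu]$. Since $\mu>0$, we have $\nu(G_0)>0$.

The function $(-1)^nD-1$ vanishes at $a_n^\pm$, and its second derivative on $G_n$ is $-1+o(1)$. Thus $\operatorname{Im}k(s)\asymp\sqrt{(s-a_n^-)(a_n^+-s)}$ on $G_n$, and
$$\nu(G_n)\asymp|G_n|^2\asymp n^{-2}\gamma_n^2.\tag{2.5}$$
By (G), $\nu$ is finite. Also $D(i\tau)\sim\cosh\tau$ as $\tau\to\infty$, so the Herglotz representation of $k$ is
$$k(z)=z+\int\frac{d\nu(s)}{s-z}.\tag{2.6}$$
This extends $k$ holomorphically to $\mathbb C\setminus\operatorname{supp}\nu$. On $\mathbb R\setminus\operatorname{supp}\nu$ we have
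$$q(z):=k'(z)-1=\int\frac{d\nu(s)}{(s-z)^2}>0,\qquad q''(z)=6\int\frac{d\nu(s)}{(s-z)^4}>0.\tag{2.7}$$

### 2.3. The phase and the amplitude

**Lemma 4.**

1. On $I_n$ we have $0<\omega'<1$, and $\omega'$ has at most two intervals of monotonicity.
2. $\omega|_{I_n}$ extends smoothly to $\overline{I_n}$, and $|\omega''|+|\omega'''|>0$ there.
3. For large $n$, $|\omega''|\ge1$ at all points of $I_n$ where $\omega'\le3/4$.
4. If $N$ is a large integer, $|F|\le1$ and $\operatorname{supp}F\subset[0,7N]$, then
$$\int_0^\infty F(\omega(\xi))\,d\xi-\int_0^\infty F(z)\,dz=o(N)$$
uniformly in $F$. The difference is $O(1)$ if $P\in H^r$ with $r>-1/2$.

*Proof.* (1) We have $\omega'=1/(1+q(\omega))$, and $q$ is positive and strictly convex on each band.

(2) Off $\operatorname{supp}\nu$, and so also at collapsed gaps, $\omega''=-q'/(1+q)^3$. Where this vanishes, $\omega'''=-q''/(1+q)^4<0$. At the remaining band edges $D'\ne0$. There $\omega$ is smooth by the implicit function theorem, $\omega'=0$, and $\omega''=-D/D'\ne0$.

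(3) Differentiating $D(\omega)=\cos\xi$ and using (2.3) gives
$$D'^2\omega'^2=1-D^2=D'^2+o(1),\qquad D'\omega''=-D(1-\omega'^2)+o(1).$$
If $\omega'\le3/4$, the first relation gives $D'=o(1)$ and $|D|=1-o(1)$. The second then forces $|\omega''|\to\infty$.

(4) The image of $d\xi$ under $\omega$ is $(1+q)\,dz$ restricted to the bands, and $\int_{B_n}q=\pi-|B_n|$. So the difference between this measure and $dz$ has total variation
$$\pi l-a_l^-+2\sqrt\mu+2\sum_{1\le n<l}|G_n|$$
on $[0,a_l^-]$. Take $l=3N$. We always have $|G_n|\to0$. If $r>-1/2$, then $\sum|G_n|<\infty$ by (G) and Cauchy–Schwarz. ∎

Part (2) shows that Cuccagna's exceptional set [C1, Lemma 3.1] is empty.

**Lemma 5.** Uniformly in $n,x,y$,
$$\sup_{I_n}|A_\xi|+\int_{I_n}|\partial_\xi A_\xi|\,d\xi\lesssim1,\qquad\int_{I_n}|A_\xi-1|\,d\xi\lesssim\delta_n\log(n+1).$$

*Proof.* Every solution of $Lu=z^2u$ with $z\ge\sqrt\mu$ satisfies $\|u\|_{L^\infty(0,1)}\lesssim\|u\|_{L^2(0,1)}$. For large $z$ this follows from
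$$u(x)=Y_1(0)\cos zx+Y_2(0)\sin zx+o(1)|Y(0)|,$$
and for bounded $z$ it follows by compactness. Thus $A$ is bounded.

By periodicity assume $y\le x\le y+1$, and put $\Pi=e^{i\xi(x-y)}A_\xi$. The Green function of $L-z^2$ with the boundary condition $u(\cdot+1)=e^{i\xi}u$ is
$$\frac{S(y+1,x;z)+e^{i\xi}S(x,y;z)}{2z(D(z)-\cos\xi)},$$
as one checks from the boundary condition and the jump of $u^{[1]}$. Its residue at $z=\omega=\omega(\xi)$ gives
$$\Pi=-\frac{S(y+1,x;\omega)+e^{i\xi}S(x,y;\omega)}{D'(\omega)}.\tag{2.8}$$
Hence $\operatorname{Im}\Pi=S(x,y;\omega)\,\omega'$. This has uniformly bounded variation by (2.3) and Lemma 4(1).

Next, $\operatorname{Re}\Pi=F(\omega)/D'(\omega)$, where $F=-S(y+1,x;\cdot)-D\,S(x,y;\cdot)$. Put $p(z)=(z-\zeta_{n-1})(z-\zeta_n)$. The function $pF/D'$ is bounded in $C^3[\zeta_{n-1},\zeta_n]$, uniformly in $n,x,y$. For each fixed $n$ this holds because the zeros of $D'$ are simple, and uniformity for large $n$ follows from (2.3).

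Let $p_1$ be the affine function that agrees with $pF/D'$ at $\zeta_{n-1}$ and $\zeta_n$. Then $F/D'=p_1/p+R$, with $R$ uniformly bounded in $C^1$. The rational function $p_1/p$ is uniformly bounded on the band because $\Pi$ is, and it has at most three intervals of monotonicity. So its variation is uniformly bounded. This proves the first estimate.

Finally, $\xi-\omega(\xi)$ is monotone on $I_n$, so it is $O(\delta_n)$ by (2.4). The numerator in (2.8) is therefore $e^{i\xi(x-y)}\sin\xi+O(\delta_n)$, while $-D'(\omega)=\sin\xi+O(\delta_n)$. Thus $|A_\xi-1|\lesssim\min(1,\delta_n/|\sin\xi|)$. Integrate, using $\delta_n\ge1/n$. ∎

## 3. A sublevel set estimate across gaps

Given a large $N$, write $q=q_0+q_1$, where $q_0$ and $q_1$ are the contributions to (2.7) of $s\le N$ and $s>N$, respectively.

**Proposition 6.** Let $b\in\mathbb R$ and $\lambda>0$. Let $E\subset[3N,7N]\setminus\operatorname{supp}\nu$ be a finite union of intervals on which $|q-b|\le\lambda$. The following bounds hold with constants depending only on $\nu$.

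- (a) $|E|\lesssim N^2\sqrt\lambda$.
- (b) If $b\ge N^{-2}$, then $|E|\lesssim N\sqrt{\lambda/b}$.
- (c) If $\lambda\le\beta$ and $q_1\le\beta$ on $E$, then $|E|\lesssim N^3\sqrt{\beta\lambda}$.

The proof tests $q-b$ against powers of a Cauchy transform, in the spirit of the classical arguments of M. Riesz and Cotlar for the Hilbert transform.

*Proof.* By inner approximation, we may assume that $E$ is a finite union of compact intervals with $|E|>0$. Put
$$\mathcal C(z)=\int_E\frac{dx}{z-x},\qquad d\rho(s)=-\mathcal C'(s)\,d\nu(s)=\Big(\int_E\frac{dx}{(s-x)^2}\Big)d\nu(s).$$
The measure $\rho$ is positive. In the interior of $E$ we have $\mathcal C(x+i0)=v(x)-i\pi$, where $v$ is real and $\int_Ev^2\le\pi^2|E|$.

Let $h$ be one of $\mathcal C^3$, $\mathcal C^2$, $z\mathcal C^2$. It is holomorphic off $E$, vanishes at infinity, and grows at most like a power of a logarithm at the endpoints of $E$. By Cauchy's formula,
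$$h(z)=\int_E\frac{w(x)}{z-x}\,dx,\qquad w(x)=-\pi^{-1}\operatorname{Im}h(x+i0).$$
In the three cases, $w$ equals $3v^2-\pi^2$, $2v$ and $2xv$. The integral $\int_Ew=\lim_{z\to\infty}zh(z)$ equals $0$, $0$ and $|E|^2$. Fubini's theorem gives $\int_Ewq=-\int h'\,d\nu$, so
$$\Big|\int h'\,d\nu+b\int_Ew\Big|\le\lambda\|w\|_{L^1(E)}.$$
The three choices of $h$ yield
$$\int\mathcal C^2\,d\rho\lesssim\lambda|E|,\tag{3.1}$$
$$\Big|\int\mathcal C\,d\rho\Big|\lesssim\lambda|E|,\tag{3.2}$$
$$b|E|^2\le2\int s\,\mathcal C(s)\,d\rho(s)+O(N\lambda|E|).\tag{3.3}$$
In (3.3) we discarded the nonpositive term $-\int\mathcal C^2d\nu$.

(a) On $G_0$ we have $|\mathcal C|\asymp|E|/N$, and $\rho(G_0)\asymp|E|/N^2$. So (3.1) gives $|E|^3N^{-4}\lesssim\lambda|E|$.

(b) We may assume $\lambda\le b$, since $|E|\le4N$. Then $q\le2b$ on $E$. From $s^2\le2(s-x)^2+2x^2$ we get
$$\int s^2\,d\rho\le2|E|\nu(\mathbb R)+2\int_Ex^2q\lesssim N^2b|E|.$$
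By (3.3), (3.1) and Cauchy–Schwarz, $b|E|^2\lesssim N\sqrt{b\lambda}\,|E|$.

(c) We have $\mathcal C<0$ on $(-\infty,N]$, and $\rho((N,\infty))=\int_Eq_1\le\beta|E|$. By (3.2), (3.1) and Cauchy–Schwarz,
$$\frac{|E|^2}{N^3}\lesssim\int_{s\le N}|\mathcal C|\,d\rho\lesssim\lambda|E|+\int_{s>N}|\mathcal C|\,d\rho\lesssim\sqrt{\beta\lambda}\,|E|.\qquad∎$$

## 4. Proof of Theorem 1

### 4.1. Reductions

Since $\sigma>1$, formula (2.2) and Lemma 5 bound the kernel uniformly in $t$. By complex conjugation we may therefore assume $t\ge1$. It suffices to show $|\sum_nJ_n|\lesssim t^{-1/3}$, uniformly in $c,x,y\in\mathbb R$, where
$$J_n=\int_{I_n}e^{it(\omega(\xi)-c\xi)}\omega(\xi)^{-\sigma}A_\xi(x,y)\,d\xi.$$

Lemmas 4(2) and 5 and van der Corput's lemma give $|J_n|\le C_nt^{-1/3}$. So we may discard finitely many bands. Group the rest into blocks $N<n\le2N$, where $N$ runs over large powers of $2$. The bands of such a block lie in $[3N,7N]$.

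Fix $\lambda>0$. By Lemma 4(1), the set $\{\xi\in I_n:|\omega'-c|>\lambda\}$ splits into at most four intervals on which $\omega'$ is monotone. The first derivative test gives
$$N^\sigma|J_n|\lesssim|\{\xi\in I_n:|\omega'-c|\le\lambda\}|+(t\lambda)^{-1}.\tag{4.1}$$

Suppose $c\notin[1/2,2]$, and take $\lambda=t^{-1/2}/4$. The set in (4.1) is empty if $c>2$. If $c<1/2$, it has measure $O(\lambda)$ by Lemma 4(3). So $|J_n|\lesssim n^{-\sigma}t^{-1/2}$, which is summable.

From now on let $c\in[1/2,2]$ and $b=c^{-1}-1\in[-1/2,1]$. Define
$$E_n(\lambda)=\{z\in\operatorname{int}B_n:|q(z)-b|\le\lambda\}.$$
By convexity this is a union of at most two intervals. We claim that
$$N^\sigma|J_n|\lesssim|E_n(\lambda)|+(t\lambda)^{-1}\qquad(\lambda>0).\tag{4.2}$$
If $\lambda\le1$ and $|\omega'-c|\le\lambda/8$, then $\omega'\ge3/8$ and $|q(\omega)-b|\le\lambda$. So (4.2) follows from (4.1). If $\lambda>1$, then $E_n(\lambda)$ contains the part of the band where $q\le1/2$. This part has measure $\gtrsim1$, since $\int_{B_n}q\to0$, so (4.2) is trivial.

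Now let $\mathcal N$ be a set of indices in the block. Suppose that $\sum_{n\in\mathcal N}|E_n(\lambda)|\lesssim X\sqrt\lambda$ for $0<\lambda\le\lambda_0$, where $\lambda_0=\infty$ is allowed. Taking $\lambda=\min\{\lambda_0,(\#\mathcal N/(tX))^{2/3}\}$ in (4.2) gives
$$N^\sigma\sum_{n\in\mathcal N}|J_n|\lesssim\Big(\frac{X^2\,\#\mathcal N}{t}\Big)^{1/3}+\frac{\#\mathcal N}{t\lambda_0}.\tag{4.3}$$

### 4.2. Proof of (a)

Let $\Sigma_N=N^\sigma\sum_{N<n\le2N}|J_n|$. Because $\nu(G_0)>0$, there is $c_0\in(0,1)$ such that $q\ge3c_0N^{-2}$ on the bands of the block.

If $bN^2\le c_0$, then $E_n(c_0N^{-2})$ is empty. Thus $\Sigma_N\lesssim\min(N,N^3/t)$.

If $bN^2>c_0$, apply Proposition 6 to $\bigcup_nE_n(\lambda)$. Use part (a) when $bN^2<1$ and part (b) otherwise. In both cases (4.3) applies with $X=Nb^{-1/2}$ and $\lambda_0=\infty$. Hence $\Sigma_N\lesssim N(bt)^{-1/3}$.

Summing over dyadic $N$, we obtain for $\sigma\ge5/3$
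$$\sum_NN^{-\sigma}\Sigma_N\lesssim\sum_N\min(N^{-2/3},N^{4/3}t^{-1})+t^{-1/3}\sum_{bN^2>c_0}(bN^2)^{-1/3}\lesssim t^{-1/3}.$$

### 4.3. Proof of (b)

We may assume $-1/2<r<1/2$. We will prove
$$N^\sigma\Big|\sum_{N<n\le2N}J_n\Big|\lesssim\min(N,N^{3/2}t^{-1/2})+N^{\sigma_r}t^{-1/3}\log N.\tag{4.4}$$
This implies (b), because $\sigma\ge4/3$, $\sigma>\sigma_r$, and
$$\sum_N\min(N^{-1/3},N^{1/6}t^{-1/2})\lesssim t^{-1/3}.$$

Put $M=N^{-2-2r}$ and $T_N=N^{5/2+r}$. Then
$$N^2M^{1/3}=N^{\sigma_r},\qquad T_NM=N^3/T_N=N^{\sigma_r}T_N^{-1/3}=N^{1/2-r}.\tag{4.5}$$
By (G) and (2.5), and because $0<\nu(G_0)\le\nu(\mathbb R)<\infty$,
$$\nu((N,\infty))\lesssim M,\qquad -q_0'\asymp N^{-3}\ \text{ on }[3N,7N].\tag{4.6}$$

**Times $t\le T_N$.** We make three replacements on the left side of (4.4).

First replace $A_\xi$ by $1$. By Lemma 5, the error is $O(N\delta_N\log N)=O(N^{1/2-r})$.

Next use Lemma 4(4). With an error $O(1)$, the expression becomes
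$$\int_Z(N/z)^\sigma e^{it(z-c\operatorname{Re}k(z))}\,dz,\qquad Z=[a_N^+,a_{2N}^-].$$

Finally write $k=k_0+k_1$, where $k_1(z)=\int_{s>N}(s-z)^{-1}d\nu(s)$, and replace $\operatorname{Re}k$ by $k_0$. The weak $(1,1)$ inequality gives $|\{|\operatorname{Re}k_1|>u\}|\lesssim M/u$. So this error is at most a constant times
$$\int_Z\min(1,t|\operatorname{Re}k_1|)\,dz\lesssim\int_0^1\min(N,T_NM/u)\,du\lesssim N^{1/2-r}\log N.$$

The remaining phase is smooth on $Z$, and $|k_0''|=|q_0'|\asymp N^{-3}$. By van der Corput's lemma, the remaining integral is $O(\min(N,N^{3/2}t^{-1/2}))$. In view of (4.5), this proves (4.4) for $t\le T_N$.

**Times $t\ge T_N$.** For $\beta=2^iN^{-3}$, $i\ge0$, let $\mathcal N_\beta$ be the set of $n$ in the block with
$$\beta\le N^{-3}+|b-q_0(\pi n)|<2\beta.$$
These classes partition the block, and only $O(\log N)$ of them are nonempty. By (4.6), $\#\mathcal N_\beta\lesssim N^3\beta$.

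Fix $\beta$, and let $\lambda\le\lambda_0:=\beta/4$. For $n\in\mathcal N_\beta$ and $z\in E_n(\lambda)$,
$$|q_1(z)-(b-q_0(\pi n))|\le\beta/4+O(N^{-3}).$$
Since $q_1\ge0$, there is a constant $C_0$ such that, for these $z$,
$$q_1(z)\lesssim\beta,\qquad\text{and}\qquad q_1(z)\ge\beta/2\ \text{ if }\beta\ge C_0N^{-3}.\tag{4.7}$$

Define the local masses
$$p_n=\int_{s>N}\frac{d\nu(s)}{1+(s-\pi n)^2}.$$
They satisfy $\sum_np_n\lesssim M$. Split the integral for $q_1$ at $|s-z|=1$, and apply Cauchy–Schwarz to the inner part. This gives
$$q_1(z)\le C_1\big(p_n+\sqrt{p_nq''(z)}\big)\qquad(z\in\operatorname{int}B_n).\tag{4.8}$$
Call $n\in\mathcal N_\beta$ *good* if $\beta\ge C_0N^{-3}$ and $C_1p_n\le\beta/4$. Call it *bad* otherwise.

There are $O(M/\beta)$ bad indices. If $\beta\ge C_0N^{-3}$, this follows from $\sum p_n\lesssim M$. Otherwise $\#\mathcal N_\beta\lesssim1\lesssim M/\beta$, because $M\ge N^{-3}$. By (4.7) and Proposition 6(c), we may apply (4.3) to the set $\mathcal N$ of bad indices with $X=N^3\sqrt\beta$. Then $X^2\#\mathcal N\lesssim N^6M$.

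For good $n$, (4.7) and (4.8) give $p_nq''\gtrsim\beta^2$ on $E_n(\lambda)$. On each of the at most two components of $E_n(\lambda)$, the oscillation of $q$ is at most $2\lambda$. Hence $|E_n(\lambda)|\lesssim\sqrt{\lambda p_n}/\beta$. By Cauchy–Schwarz, we may apply (4.3) to the set $\mathcal N$ of good indices with $X=\sqrt{M\,\#\mathcal N_\beta}/\beta$. Again $X^2\#\mathcal N\lesssim N^6M$.

Combining the two cases and using (4.5),
$$N^\sigma\sum_{n\in\mathcal N_\beta}|J_n|\lesssim N^2M^{1/3}t^{-1/3}+N^3/t\lesssim N^{\sigma_r}t^{-1/3}.$$
Summing over $\beta$ proves (4.4), and with it Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1. A necessary condition

Assume $(D'_\sigma)$. For $f\in C_c^\infty(0,\infty)$, $t\ge1$ and integers $m\ge1$, put
$$\mathcal I_f(t,m)=\int_0^\infty f(\omega(\xi))e^{i(m\xi-t\omega(\xi))}\,d\xi.$$
Extend $z^\sigma f(z)$ by zero to $\mathbb R$, and write it as $\int\kappa(\tau)e^{-i\tau z}d\tau$. Since it vanishes for $z<0$,
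$$e^{-it\sqrt L}f(\sqrt L)=-2i\int\kappa(\tau)\sin((t+\tau)\sqrt L)L^{-\sigma/2}\,d\tau.\tag{5.1}$$

The kernel of the left side is continuous. Evaluate it at $(y+m,y)$ and average over $y\in[0,1]$. By (2.2), the result is
$$\frac1\pi\int_0^\infty f(\omega)e^{-it\omega}\cos(m\xi)\,d\xi.$$
The part containing $e^{im\xi}$ is $\mathcal I_f/2\pi$. By the first derivative test, the other part contributes $O(\|f\|_{C^1}/m)$ for each band meeting $\operatorname{supp}f$.

Fix $f_0\in C_c^\infty(1,6)$ with $0\le f_0\le1$ and $f_0=1$ on $[2,5]$. Let $f$ be either $f_0(z/N)$ or $f_0(z/N)e^{-(z-z_0)^2/\Delta^2}$, with $z_0\in\mathbb R$ and $N,\Delta\ge1$. Then $\int|\kappa|\langle\tau\rangle^{1/3}d\tau\lesssim N^\sigma$. Therefore
$$|\mathcal I_f(t,m)|\lesssim N^\sigma t^{-1/3}+N/m.\tag{5.2}$$

### 5.2. Proofs of (a) and (c)

For (a), take $f=f_0(z/N)$ and $t=m=\lfloor\varepsilon N\rfloor$. By Lemma 4(4),
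$$\mathcal I_f=\int f(z)e^{im(\operatorname{Re}k(z)-z)}\,dz+o(N).$$
By (2.6) and the weak $(1,1)$ inequality, $m|\operatorname{Re}k(z)-z|\le1$ outside a set of measure $O(\varepsilon N)$. For small fixed $\varepsilon$ we get $\operatorname{Re}\mathcal I_f\gtrsim N$. Letting $N\to\infty$ in (5.2) forces $\sigma\ge4/3$.

For (c), note that some gap is open. Otherwise $P\in L^2$ by (G), and $P$ is constant by Borg's theorem [B]. Let $G_l$, $l\ge1$, be the first open gap.

The function $\omega$ is smooth on $(0,\pi l)$, and $\omega'$ vanishes at both ends. So $\omega'$ attains its maximum $c>0$ at an interior point $\xi_*$. By Lemma 4(2), $\omega''(\xi_*)=0\ne\omega'''(\xi_*)$. Take $f$ supported close to $\omega(\xi_*)$ and nonzero there. Stationary phase at a cubic critical point [S, Ch. VIII] gives
$$|\mathcal I_f(m/c,m)|\asymp m^{-1/3}.$$
If the left side of $(D'_\sigma)$ were $o(t^{-1/3})$, then (5.1) would give $\mathcal I_f(m/c,m)=o(m^{-1/3})$, a contradiction.

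### 5.3. Proof of (b)

We open many small gaps at frequencies where their contributions have nearly the same phase.

**The potential.** Fix $r\in(-1/2,0]$ and $\eta$ with $0<2\eta<1/2+r$. Let $N$ run through a sequence of integers with $N_1$ large and $N_{i+1}\ge e^{N_i}$. For each $N$ set
$$\ell=\log N,\qquad T=N^{5/2+r}\ell^{1/2},\qquad z_j=\pi(N+j),\qquad\Psi(z)=-T\Big(\frac1z+\frac z{z_0^2}\Big).$$
By the pigeonhole principle, there is a set $\mathcal J_N$ of integers in $[N^{1-2\eta},N^{1-\eta}]$ with two properties:

- $\sum_{j\in\mathcal J_N}1/j\asymp\ell$;
- the numbers $e^{i\Psi(z_j)}$, $j\in\mathcal J_N$, lie in one arc of length $\pi/2$.

Prescribe
$$\gamma_{N+j}^2=N^{-2r}\ell^{-3/2}j^{-1}\qquad(j\in\mathcal J_N),$$
and let all other $\gamma_n$ vanish. Then $\sum n^{2r}\gamma_n^2\lesssim\sum_i(\log N_i)^{-1/2}<\infty$. By (G), these are the gap lengths of some $P\in H^r$.

Fix any $\mu>0$. Let $\nu_*=\nu([-N,N])\asymp1$, and choose
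$$m=\lfloor T/\nu_*\rfloor,\qquad t=m+T/z_0^2,\qquad\Delta=N^{1-\eta},\qquad f(z)=f_0(z/N)e^{-(z-z_0)^2/\Delta^2}.$$
We will show that
$$|\mathcal I_f(t,m)|\gtrsim N^{1/2-r}.\tag{5.3}$$
Since $t\asymp m\asymp T$, the right side of (5.2) is $O(N^{1/2-r}\ell^{-1/6})$ for $\sigma\le\sigma_r$. So (5.3) proves (b).

Below, $j$ ranges over $\mathcal J_N$, and all $o(1)$ terms are uniform in $j$ as $N\to\infty$.

**The phase.** Put
$$h_j(z)=m\int_{G_{N+j}}\frac{d\nu(s)}{s-z},\qquad\beta_j=m\,\nu(G_{N+j}).$$
By (2.5),
$$\beta_j\asymp\frac{N^{1/2-r}}{\ell j},\qquad\sum_j\beta_j\asymp N^{1/2-r}=o(N^{1-2\eta}).\tag{5.4}$$
We claim that on the disc $|z-z_0|\le N$,
$$mk(z)-tz=\Psi(z)+\sum_jh_j(z)+e(z),\tag{5.5}$$
where $e$ is holomorphic and $e=o(1)$.

To see this, split the measure in (2.6). Its restriction to $[-N,N]$ is even and supported in $|s|\lesssim\ell$. So it contributes
$$-m\nu_*/z+O(T\ell^2N^{-3})=-T/z+o(1)$$
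to $mk$. The reflected gaps $-G_{N+j}$ contribute $O(N^{-1/2-r})$. The gaps from later terms of the sequence $(N_i)$ contribute $O(Te^{-N})$. Finally, $(m-t)z=-Tz/z_0^2$. This proves (5.5).

**Moving the contour.** Let
$$F(z)=e^{-(z-z_0)^2/\Delta^2}e^{i(mk(z)-tz)}.$$
Since $\operatorname{Im}k(x+i0)\ge0$, Lemma 4(4) and the Gaussian decay give
$$\mathcal I_f=\int_{z_0-N/2}^{z_0+N/2}F(x+i0)\,dx+O(1).$$
Let $\Gamma$ be the path with the same endpoints that consists of the segment $z_0+u(1-i/2)$, $|u|\le N/2$, and two vertical segments.

The distance from $\Gamma$ to the gaps $G_{N+j}$ is $\gtrsim N^{1-2\eta}$. So $\sum|h_j|=o(1)$ on $\Gamma$, by (5.4). Moreover,
$$\operatorname{Im}\Psi(z)=T\operatorname{Im}z\,\big(|z|^{-2}-z_0^{-2}\big).$$
This is nonnegative on $\Gamma$, and it is $\gtrsim Tu^2/N^3$ on the oblique segment. The Gaussian has modulus at most $1$ on that segment, and at most $\exp(-3N^{2\eta}/16)$ on the vertical ones. Hence
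$$\Big|\int_\Gamma F\,dz\Big|\lesssim1+(N^3/T)^{1/2}=o(N^{1/2-r}).$$
Cauchy's theorem now gives
$$\mathcal I_f=-\sum_j\oint_{|z-z_j|=\rho_j}F\,dz+o(N^{1/2-r}),\qquad\rho_j=\frac{N^{1/2-r}}{\ell^{3/4}j}.\tag{5.6}$$
Here $\rho_j=o(1)$ and $\delta_N\lesssim N^{-1-r}=o(\rho_j)$. So the discs are disjoint, and $G_{N+j}\subset\{|z-z_j|\le\rho_j/2\}$ by (2.4).

**The contribution of one gap.** On the disc $|z-z_j|\le\rho_j$, write $F=F_je^{ih_j}$ with $F_j$ holomorphic. On this disc,
$$|\Psi(z)-\Psi(z_j)|\lesssim Tj\rho_jN^{-3}=\ell^{-1/4},\qquad\sum_{j'\ne j}|h_{j'}|\lesssim\sum_{j'\ne j}\frac{\beta_{j'}}{|j-j'|}=o(1).$$
Consequently
$$F_j=w_je^{i\Psi(z_j)}(1+o(1)),\qquad w_j=e^{-\pi^2j^2/\Delta^2}\asymp1.$$
On the boundary circle, $|h_j|\le2\beta_j/\rho_j\lesssim\ell^{-1/4}$. Expand $e^{ih_j}=1+ih_j+O(|h_j|^2)$ and use Cauchy's formula:
$$\oint F\,dz=2\pi m\int_{G_{N+j}}F_j\,d\nu+O(\beta_j^2/\rho_j)=2\pi\beta_jw_je^{i\Psi(z_j)}(1+o(1)).$$
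The phases lie in one arc of length $\pi/2$. So the sum in (5.6) has modulus $\gtrsim\sum\beta_j\asymp N^{1/2-r}$. This proves (5.3). ∎

## 6. Proof of Corollary 3

**Lemma 7.** If $0<\theta<\theta'<1$, then for $g\in C_c^\infty(\mathbb R)$,
$$\|L^{\theta/2}g\|_1\lesssim\|g\|_{W^{\theta,1}},\qquad\|L^{-\theta'/2}g\|_{W^{\theta,1}}\lesssim\|g\|_1.$$

*Proof.* For $\tau\ge0$, let $R_\tau=(L+\tau)^{-1}$ and $\alpha=\sqrt{\mu+\tau}$. The form $\mathfrak l_\tau$ of $L+\tau$ satisfies $\mathfrak l_\tau[v]\gtrsim\|v'\|_2^2+\alpha^2\|v\|_2^2$, uniformly in $\tau$.

We use the Combes–Thomas argument. Let $\varphi(x)=\min(\varepsilon\alpha|x-y|,j)$ and $v=e^\varphi R_\tau(\cdot,y)$. Testing the equation for $R_\tau(\cdot,y)$ with $e^\varphi v$ gives $\mathfrak l_\tau[v]-\|\varphi'v\|_2^2=v(y)$. For small fixed $\varepsilon$, it follows that
$$\alpha\|v\|_\infty^2\lesssim\|v'\|_2^2+\alpha^2\|v\|_2^2\lesssim\|v\|_\infty.$$
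So all three quantities are $O(\alpha^{-1})$. Letting $j\to\infty$ and using Cauchy–Schwarz, we get
$$|R_\tau(x,y)|\lesssim\alpha^{-1}e^{-\varepsilon\alpha|x-y|},\qquad\|\partial_xR_\tau(\cdot,y)\|_1\lesssim\alpha^{-1}.\tag{6.1}$$
By interpolation, $\|R_\tau\|_{L^1\to W^{\theta,1}}\lesssim\alpha^{\theta-2}$. The second estimate of the lemma now follows from
$$L^{-\theta'/2}=c_{\theta'}\int_0^\infty\tau^{-\theta'/2}R_\tau\,d\tau.$$

For the first estimate, write $g=\psi h$, with $\psi$ as in (F). Multiplication by $1/\psi\in H^1(\mathbb T)$ is bounded on $L^1$ and on $W^{1,1}$, so $\|h\|_{W^{\theta,1}}\lesssim\|g\|_{W^{\theta,1}}$. Since $\alpha^2\int R_\tau(x,y)\psi(y)\,dy=\psi(x)$,
$$LR_\tau g(x)=\mu R_\tau g(x)+\alpha^2\int R_\tau(x,y)\psi(y)\big(h(x)-h(y)\big)\,dy.$$
Insert this into $L^{\theta/2}g=c_\theta\int_0^\infty\tau^{\theta/2-1}LR_\tau g\,d\tau$. The first estimate follows from (6.1) and
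$$\int_0^\infty\tau^{\theta/2-1}\alpha e^{-\varepsilon\alpha d}\,d\tau\lesssim d^{-1-\theta}\qquad(d>0).\qquad∎$$

The solution of (1.1) is
$$u(t)=\sin(t\sqrt L)L^{-(1+\theta)/2}\,L^{\theta/2}g.$$
By Lemma 7 and density, $(D'_{1+\theta})$ implies (1.2). Conversely, (1.2) implies $(D'_{1+\theta'})$ for every $\theta'\in(\theta,1)$. Corollary 3 therefore follows from Theorems 1 and 2. ∎
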